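# A short proof that subdivisions of subcubic graphs have bounded packing chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Kostochka and Liu proved that the subdivision of every connected subcubic graph has a packing 8-coloring in which color 8 is used at most once. We give a self-contained proof of about one page, with 6 in place of 8. The coloring is read off from the lexicographically first minimum odd cycle transversal.

## 1. Introduction

Graphs are finite and simple. A graph is *subcubic* if its maximum degree is at most 3. A *packing $k$-coloring* assigns colors from $\{1,\dots,k\}$ to the vertices so that distinct vertices of color $i$ are at distance at least $i+1$. The least such $k$ is the *packing chromatic number* $\chi_p$. Let $D(G)$ be the graph obtained from $G$ by subdividing every edge once.

**Theorem A** (Balogh, Kostochka and Liu [1]). *For every connected subcubic graph $G$, the graph $D(G)$ has a packing 8-coloring in which color 8 is used at most once.*

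### Previous results

A *2-packing* is a set of vertices at pairwise distance at least 3. A *$(1,1,2,2)$-coloring* is a partition of the vertex set into two independent sets and two 2-packings. Parts of a partition may be empty. Gastineau and Togni [4] observed that such a coloring of $G$ gives $\chi_p(D(G))\le5$. They asked whether this bound holds for all subcubic $G$, and Brešar, Klavžar, Rall and Wash [2] conjectured that it does.

Theorem A, proved by a long case analysis, gave the first upper bound. It has since been strengthened three times.

- Liu, Zhang and Zhang [6] proved that $\chi_p(D(G))\le6$ for every subcubic $G$.
- El Zein and Mortada [3] proved that every connected non-regular subcubic graph is $(1,1,2,2)$-colorable, and that a connected cubic graph needs at most one exceptional vertex. Theirs is the simplest earlier proof of Theorem A that we know.
- Hou, Liu and Wang [5], building on [6], proved that every connected subcubic graph except the Petersen graph is $(1,1,2,2)$-colorable. This settles the conjecture and gives the best known bound, $\chi_p(D(G))\le5$.

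### What is new

We give a new and simpler proof of the following theorem, first obtained in [3].

**Theorem 1.** *The vertex set of every connected subcubic graph $G$ can be partitioned into two independent sets, two 2-packings, and a set of at most one vertex. Consequently, $D(G)$ has a packing 6-coloring in which color 6 is used at most once.*

Theorem A follows at once, by leaving colors 7 and 8 unused.

The new ingredient is Claim 2 below. After its first vertex is removed, the lexicographically first minimum odd cycle transversal contains *fewer than half of the vertices of every cycle*. One exchange proves this for all cycles, whatever their length, parity or chords. It replaces the analysis of configurations in the earlier proofs. We use no result from the papers above, and we do not reprove the bound 5 for cubic graphs.

We borrow the following ideas. The plan of taking a largest induced bipartite subgraph and 2-coloring the distance-two graph on the remaining vertices is from [6]. Breaking ties so that the remaining vertices move toward a root is from [3], as is the move used in Claim 1. The vertex ordering is familiar from Lovász's proof of Brooks' theorem [7]. The passage from $G$ to $D(G)$ is from [4].

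## 2. Proof of Theorem 1

Since $G$ is connected, we can name its vertices $1,\dots,n$ so that every vertex $v>1$ has a neighbor $p(v)<v$. Put $p(1)=1$.

Call a set $T$ of vertices a *transversal* if it meets every odd cycle, that is, if $G-T$ is bipartite. Among the transversals of minimum size, each written in increasing order, let $T$ be the lexicographically first. Let $X$ be $T$ without its smallest vertex, with $X=\emptyset$ if $T=\emptyset$. Note that $1\notin X$.

The choice of $T$ gives an exchange rule.

> $(*)$ Let $S\subseteq X$ and $Y\subseteq V(G)$, and let $q$ be a vertex smaller than every vertex of $S$. If $T'=(T\setminus S)\cup Y\cup\{q\}$ is a transversal, then $|S|\le|Y|$.

Indeed, suppose that $|Y|<|S|$. Then the minimality of $|T|$ forces $|T'|=|T|$ and $q\notin T$. But $T'$ contains $q$ and every vertex of $T$ smaller than $q$. So $T'$ is lexicographically earlier than $T$, a contradiction.

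Write $N[w]$ for the set consisting of $w$ and its neighbors.

**Claim 1.** *Every vertex $w$ satisfies $|N[w]\cap X|\le2$.*

*Proof.* Suppose not. Then at least two of the at most three neighbors of $w$ lie in $X$, so every cycle through $w$ meets $T\setminus\{w\}$. By minimality, $w\notin T$. Hence $w$ has three neighbors, all in $X$. Also $w\ne1$, since otherwise its neighbor $2$ would lie in $X$, which forces $1\in T$.

Let $x=p(w)$. Then $x\in X$, so $p(x)<x<w$. As $x$ has degree at most 3, every cycle through $x$ contains $p(x)$ or $w$. If it contains $w$, it also contains a neighbor of $w$ other than $x$, and this neighbor lies in $T$. Thus $(T\setminus\{x\})\cup\{p(x)\}$ is a transversal. This contradicts $(*)$ with $S=\{x\}$ and $Y=\emptyset$. ∎

**Claim 2.** *Every cycle $C$ of $G$ has fewer than half of its vertices in $X$.*

*Proof.* Write $C=vu_1\dots u_mv$, where $v$ is the smallest vertex of $C$. Let $S=X\cap V(C)$. The vertex $p(v)$ is smaller than every vertex of $S$; for $v=1$ this holds because $1\notin X$.

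Properly color $G-T$ with two colors. Extend this coloring to $T\cap V(C)$, one vertex at a time, so that every monochromatic edge belongs to $E(C)$. This is possible because each vertex of $C$ is incident with at most one edge outside $E(C)$.

Now arrange $u_1,\dots,u_m$ in a list. If $u_1$ and $u_m$ have the same color, use the list $u_1,\dots,u_m$. Otherwise some $u_i$ and $u_{i+1}$ have different colors, and we use the list
$$u_{i+1},\dots,u_m,\,u_1,\dots,u_i .$$
Let $Y$ consist of the terms in even positions. Then $|Y|=\lfloor m/2\rfloor$, and $Y$ contains one of any two consecutive terms. Therefore:

- (a) $Y$ meets every monochromatic edge of the path $u_1\dots u_m$;
- (b) if $u_1$ and $u_m$ have different colors, then $Y$ contains one of them.

Let $T'=(T\setminus S)\cup Y\cup\{p(v)\}$. Every vertex of $G-T'$ is colored, and by (a) every monochromatic edge of $G-T'$ is incident with $v$. If $v\in T'$, there is no such edge. If $v\notin T'$, then $v\neq1$ and the neighbors of $v$ are exactly $u_1$, $u_m$ and $p(v)$. By (b), those outside $T'$ all have the same color, and we give $v$ the other color.

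So $T'$ is a transversal, and $(*)$ gives $|S|\le|Y|\le m/2<|V(C)|/2$. ∎

**The partition.** Let $H$ be the graph on $X$ in which two vertices are adjacent when their distance in $G$ is at most 2. We show that $H$ is a forest.

Suppose that $x_1\dots x_kx_1$ is a cycle of $H$, with $k\ge3$ and indices taken modulo $k$. Join each $x_i$ to $x_{i+1}$ by a path of length at most 2 in $G$. If this path has a middle vertex $w$, then $N[w]\cap X=\{x_i,x_{i+1}\}$ by Claim 1. Hence $w$ is not in $X$ and lies on none of the other paths. The $k$ paths therefore form a cycle of $G$ of length at most $2k$ with $k$ vertices in $X$. This contradicts Claim 2.

Let $X_1,X_2$ be a bipartition of the forest $H$, and let $A,B$ be a bipartition of $G-T$. Then $A$ and $B$ are independent, $X_1$ and $X_2$ are 2-packings of $G$, and the remaining set $T\setminus X$ has at most one vertex.

**The coloring of $D(G)$.** Give color 1 to the subdivision vertices, which form an independent set. Give colors $2,3,4,5,6$ to $A,\ B,\ X_1,\ X_2,\ T\setminus X$, respectively. Subdividing doubles the distances between vertices of $G$. So distinct vertices of $A$, or of $B$, are at distance at least 4 in $D(G)$. Distinct vertices of $X_1$, or of $X_2$, are at distance at least 6. Color 6 is used at most once.

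This proves Theorem 1, and with it Theorem A. ∎

## 3. Remarks

**Graphs that are not cubic.** The exceptional vertex in Theorem 1 is necessary for the Petersen graph [4]. When $G$ is not cubic, our proof removes it with little extra work, which recovers the main theorem of [3].

**Corollary 2.** *If a connected subcubic graph $G$ has a vertex $r$ of degree at most 2, then $G$ is $(1,1,2,2)$-colorable and $\chi_p(D(G))\le5$.*

*Proof.* Add a triangle on new vertices $1,2,3$, join $3$ to $r$, and continue the numbering through $G$ starting from $r$. Apply Section 2 to this connected subcubic graph. The transversal $T$ meets the triangle, so its smallest vertex lies outside $G$. Restricting the partition to $V(G)$ gives a $(1,1,2,2)$-coloring, and the resulting coloring of $D(G)$ does not use color 6. ∎

**Comparison with earlier proofs.** The proof in [3] selects an induced bipartite subgraph by three successive criteria: its number of edges, a distance weight of its vertices, and the weight of the non-isolated vertices of the subgraph induced by the remaining vertices. It establishes three local claims. It then excludes odd cycles of the distance-two graph in three separate cases, each with its own exchanges. Cubic graphs are treated afterwards, by deleting an edge and repairing the conflicts that arise when it is restored.

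The proof in [6] classifies the components of the distance-two graph and then studies the surroundings of those that are odd cycles. For cubic graphs, an intermediate lemma of [5] shows that this graph can be chosen to have at most one cycle. That lemma rests on the classification in [6] and uses four successive extremal conditions.

The proof above uses one tie-break and two exchanges. It needs no classification of components, and it treats cubic and non-cubic graphs together.
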